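# Asymptotically exact transition temperatures of anisotropic ferromagnetic ultrathin films

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Heisenberg film with weak second- and fourth-order single-ion anisotropies is treated in a controlled expansion, for arbitrary spin and in a weak field. The free energy is obtained in closed form, with the leading and next-to-leading logarithms summed. From it we derive the Curie temperature in a transverse field and the zero-field transitions caused by competing anisotropies. Each equation gives $J/T_c$ up to terms that vanish for weak anisotropy, and none contains an undetermined constant. Schwinger boson mean-field theory misplaces these transitions already at leading order. We also calculate the magnetization and the effective anisotropies.

## I. Introduction

An isotropic ferromagnetic film has no spontaneous magnetization at $T>0$ [1], but a weak anisotropy $K$ restores it. Timm and Jensen [2] described such films by Schwinger boson mean-field (SBMF) theory. Their SU($N$) version gives a Curie temperature approaching $T_0=4\pi JS^2/\ln(J/K)$, together with reorientation transitions and effective anisotropies. The theory has no small parameter at the physical value $N=2$, and the absolute transition temperatures were left open.

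Our *first aim* is to obtain the free energy of the same Hamiltonian in an expansion controlled by $1/\ln(J/K)$, at fixed spin $S$. Our *second aim* is to locate its transitions, including the additive constants in $J/T_c$. These constants matter because $\ln(J/K)$ is never very large in practice.

Much earlier work uses Green's-function decouplings [3], whose errors are uncontrolled. Numerical results exist for quantum spins at selected parameters [4] and for classical spins down to $K/J=10^{-3}$ [5].

The controlled approach is the renormalization group of the O(3) sigma model [6], for which the scaling of anisotropies is known [7]. It has been applied to classical films [8] and to isotropic quantum ferromagnets [9]. The closest work is that of Irkhin and Katanin [10]. For second-order anisotropy in zero field they obtained the two-loop magnetization, and the Curie temperature up to an unknown constant. Their formula is still the analytical benchmark [5].

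We go further by using the fact that a field, or a competing anisotropy, moves the transition to weak coupling. The critical fluctuations then reduce to a $\phi^4$ theory whose critical coupling is known. We borrow this reduction from work on quantum critical points and the Bose gas [11,12], and the quantum-to-classical matching from the antiferromagnet [13]. To our knowledge the resulting transition temperatures, Eqs. (16)–(19), are new.

The derivation is an asymptotic expansion by standard field-theoretic methods and is not a mathematical proof. It takes two universal numbers from published numerical work. It does not determine the constant left open in Ref. [10].

Section II states the theory, and the Appendix derives it. Section III A treats the magnetization and the phase boundaries, and Sec. III B the effective anisotropies. We conclude in Sec. IV.

## II. Matched renormalization-group theory

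We set $k_B$ and the lattice constant to one. On the square lattice, the Hamiltonian of Ref. [2] is

$$H=-J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j-\sum_i\Big\{\mathbf B\cdot\mathbf S_i+K_2(S_i^z)^2+K_4^\perp(S_i^z)^4+K_4^\parallel\big[(S_i^x)^4+(S_i^y)^4\big]\Big\}.\tag{1}$$

The field and the anisotropies are all of order $K$, and $K/J\to0$ at fixed ratios. The dipolar interaction is omitted.

In the state fully polarized along a unit vector $\mathbf n$, the single-site energy is, up to a constant,

$$u(\mathbf n)=-S\,\mathbf B\cdot\mathbf n-k_2n_z^2-k_\perp n_z^4-k_\parallel(n_x^4+n_y^4),\tag{2}$$

where

$$\begin{aligned}k_2&=S(S-\tfrac12)\big[K_2+(3S-2)(K_4^\perp-K_4^\parallel)\big],\\ k_{\perp,\parallel}&=S(S-\tfrac12)(S-1)(S-\tfrac32)\,K_4^{\perp,\parallel}.\end{aligned}\tag{3}$$

For $0<m\le1$, let $U_m$ be obtained from $u$ by multiplying each spherical harmonic of degree $l$ by $m^{l(l+1)/2}$. Up to a constant, $n_z^4-\frac67n_z^2$ is a harmonic of degree four. Hence

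$$U_m(\mathbf n)=-\mathbf h\cdot\mathbf n-\mathcal K_2n_z^2-\mathcal K_\perp n_z^4-\mathcal K_\parallel(n_x^4+n_y^4)+\text{const},\tag{4}$$

with

$$\begin{gathered}\mathbf h=S\mathbf B\,m,\qquad \mathcal K_{\perp,\parallel}=k_{\perp,\parallel}\,m^{10},\\ \mathcal K_2=\kappa m^3-\tfrac67(k_\perp-k_\parallel)m^{10},\qquad \kappa=k_2+\tfrac67(k_\perp-k_\parallel).\end{gathered}\tag{5}$$

The temperature enters through two properties of free magnons. Let $\epsilon_{\mathbf k}=2JS(2-\cos k_x-\cos k_y)$, let $n_B$ be the Bose function, and write $\int_{\mathbf k}=\int d^2k/(2\pi)^2$. We define $x$ and $W$ by

$$x=\frac{4\pi JS^2}{T}-\frac\pi T\int_{\mathbf k}\epsilon_{\mathbf k}n_B(\epsilon_{\mathbf k}),\qquad \int_{\mathbf k}n_B(\epsilon_{\mathbf k}+\delta)\simeq\frac{T}{4\pi JS}\ln\frac W\delta\quad(\delta\to0).\tag{6}$$

For $T\ll JS$ one has $x\simeq4\pi JS^2/T$ and $W\simeq T$. For classical spins, $x=4\pi JS^2/T-\pi$ and $W=32JS$.

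**Free energy.** Choose an energy $E$ of the order of $U_m$, and determine $m$ from

$$(1-m)(x+2)+\ln m=\ln\frac{SW}{E},\tag{7}$$

on the branch $xm\gg1$. To leading order, $m=1-T/T_0$. Let $\mathbf n_0$ be a minimum of $U_m$, and let $\lambda_1,\lambda_2$ be the eigenvalues of its Hessian on the unit sphere. The free energy per site, measured from that of the isotropic film, is

$$F=U_m(\mathbf n_0)+\frac1{2xm}\sum_{\alpha=1,2}\lambda_\alpha\Big(1-\ln\frac{\lambda_\alpha}{E}\Big).\tag{8}$$

Away from continuous transitions, the relative error is $O((xm)^{-2})$. To this accuracy $F$ does not depend on $E$.

**Transition temperatures.** First find the value of $m$ at which the minimum of $U_m$ changes character. Then insert this $m$ into Eq. (7), with $E$ chosen as follows.

(a) At a first-order transition, two minima $A$ and $B$ have equal depth. Then

$$\ln E=\frac{\sum_A\lambda\ln\lambda-\sum_B\lambda\ln\lambda}{\sum_A\lambda-\sum_B\lambda}-1.\tag{9}$$

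(b) At an Ising transition, the minimum at $\mathbf n=\hat{\mathbf x}$ splits in two. Put $\mathbf n=(\cos y\cos\theta,\ \sin y,\ \cos y\sin\theta)$ and expand

$$U_m=\text{const}+\tfrac12a\theta^2+\tfrac14b\theta^4+\tfrac12(\lambda+\lambda'\theta^2)y^2+\dots\tag{10}$$

The condition is $a=0$ with $b>0$, and

$$(3b+\lambda')\ln E=\lambda'\ln\lambda+3b\ln\frac{4\pi b}{f\,xm}+\frac{4\pi b}{f}.\tag{11}$$

Here $f\approx11.1$ is the critical coupling of two-dimensional $\phi^4$ theory [14]. If $\lambda=\lambda'=0$, the term $\lambda'\ln\lambda$ is absent.

(c) At a Berezinskii–Kosterlitz–Thouless (BKT) transition, the minimum at the pole opens into a ring. With $U_m=\text{const}+\frac12an_\perp^2+\frac14bn_\perp^4$, the condition is again $a=0$ with $b>0$, and

$$E=\frac{4\pi b}{\xi\,xm}.\tag{12}$$

Here $\xi=13.2\pm0.4$ is the corresponding constant of the dilute Bose gas [12].

These rules require $0<m<1$, and the degeneracy must be lifted linearly in $m$. The error in Eq. (7) is then at most of order $\ln^2(xm)/(xm)$, which vanishes as $K\to0$. The Appendix extends all of this to several layers.

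## III. Results and discussion

For comparison we need the weak-anisotropy limit of SU($N$) SBMF theory. Its saddle-point equations [2] give $M/S=m=1-T/T_0$. Its anisotropy energy is a polynomial in $\mathbf M$, so the second- and fourth-order terms scale as $m^2$ and $m^4$, in place of Eq. (5).

### A. Magnetization

We differentiate Eq. (8) with respect to $\mathbf B$ at fixed $E$. In the perpendicular phase at $\mathbf B=0$, both curvatures equal $2\mathcal K_2+4\mathcal K_\perp$. Choosing $E$ equal to them gives $M=Sm$, where

$$(1-m)(x+2)+\ln m=\ln\frac{SW}{2\mathcal K_2+4\mathcal K_\perp}.\tag{13}$$

For $K_4^{\perp,\parallel}=0$ this has the two-loop form of Ref. [10].

**Transverse field.** Take $K_2>0$ alone and $\mathbf B=B\hat{\mathbf x}$. Let $\Delta=(2S-1)K_2$, and keep $m$ from Eq. (13). The minimum lies at $n_x=s=B/(\Delta m^2)$ and $n_z=c=\sqrt{1-s^2}$. Its curvatures are $2\mathcal K_2$ and $2\mathcal K_2c^2$. A small $h_z$ changes the second by $h_z(c^2+3s^2)/c$, including the displacement of the minimum. Equation (8) then gives

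$$M_x=Sm\,s\Big[1-\frac{\ln c^2}{xm}\Big],\qquad M_z=Sm\,c\Big[1+\frac{c^2+3s^2}{2c^2}\,\frac{\ln c^2}{xm}\Big].\tag{14}$$

This expansion fails as $M_z\to0$, where rule (b) takes over. For general anisotropies with $k_\parallel\ge0$, expanding Eq. (4) gives

$$\begin{aligned}a&=h-2\mathcal K_2+4\mathcal K_\parallel,& b&=\tfrac12h-4\mathcal K_\perp-4\mathcal K_\parallel,\\ \lambda&=h+4\mathcal K_\parallel,& \lambda'&=\tfrac12h-4\mathcal K_\parallel,\end{aligned}\tag{15}$$

where $a=0$ has been used in $b$ and $\lambda'$. No other minimum intervenes when $b>0$. Indeed, at fixed $n_z$ the potential is lowest at $n_y=0$. There it is a power series in $n_z^2$ whose coefficients beyond $n_z^4$ are nonnegative.

For $K_2$ alone, $a=0$ means $m=\sqrt{B/\Delta}$, and $2b=2\lambda'=\lambda=S\Delta m^3$. The Curie temperature for $0<B<\Delta$ is therefore given by

$$\boxed{(1-m)(x+2)=\ln\frac W\Delta+\frac34\ln x-\frac{13}4\ln m+C,\qquad m=\sqrt{B/\Delta}}\tag{16}$$

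with

$$C=\frac34\ln\frac f{2\pi}-\frac\pi f\approx0.14.$$

To leading order, $T_c/T_0=1-\sqrt{B/\Delta}$. SBMF theory gives $1-B/\Delta$.

As an illustration take $S=1$ and $K_2=0.01J$, as in Fig. 1 of Ref. [2], and $B=\Delta/4$. Equation (16) gives $x\approx16$ and $T_c\approx0.77J$, against about $1.5J$ from SBMF theory. Here $xm\approx8$, so the omitted terms may still be noticeable.

The order of the field-driven transition depends on temperature. For $k_\parallel=0$ one has $b=\mathcal K_2-4\mathcal K_\perp$, which changes sign at $m^7=7\kappa/(34k_\perp)$. For $k_2=0$ and $k_\perp>0$, the transition is thus of first order only below $T\approx0.22\,T_0$, to leading order. Contrary to the expectation in Ref. [2], the order of the anisotropy does not fix the order of the transition.

**Zero field.** Let $k_\parallel=0$ and $r=k_2/|k_\perp|$. Three transitions occur at weak coupling.

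For $k_\perp>0$ and $-1<r<-\frac67$, the perpendicular magnetization jumps to zero. The pole and the equator are degenerate at $\mathcal K_2+\mathcal K_\perp=0$. The pole then has two curvatures $2\mathcal K_\perp$, and the equator has curvatures $2\mathcal K_\perp$ and $0$. Equation (9) gives $E=2\mathcal K_\perp/e$, so that

$$(1-m)(x+2)=\ln\frac{SW}{2k_\perp}-11\ln m+1,\qquad m^7=-7r-6.\tag{17}$$

For $k_\perp<0$ and $0<r<\frac67$, the canted state loses its perpendicular magnetization continuously at $\mathcal K_2=0$. With $b=4|\mathcal K_\perp|$, Eq. (11) gives

$$(1-m)(x+2)=\ln\frac{SW}{|k_\perp|}+\ln x-10\ln m+C',\qquad m^7=1-\frac{7r}{6},\tag{18}$$

where $C'=\ln(f/16\pi)-4\pi/(3f)\approx-1.89$.

For $k_\perp<0$ and $\frac67<r<2$, the canted state becomes perpendicular at $\mathcal K_2+2\mathcal K_\perp=0$. Its in-plane correlations change there from algebraic to exponential decay. Again $b=4|\mathcal K_\perp|$, and Eq. (12) gives

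$$(1-m)(x+2)=\ln\frac{SW}{|k_\perp|}+\ln x-10\ln m+C'',\qquad m^7=\frac{7r-6}{8},\tag{19}$$

where $C''=\ln(\xi/16\pi)\approx-1.34$. This line is missing from the SBMF phase diagram.

The table compares the leading values of $T_c/T_0$, where $T_c$ is the temperature at which $M_z$ vanishes. Both theories are given the same $k_2$ and $k_\perp$.

| Anisotropy | SBMF theory | Present result |
|---|---|---|
| $k_\perp>0$, $-1<r<-6/7$ | $1-\sqrt{-r}$ | $1-(-7r-6)^{1/7}$ |
| $k_\perp>0$, $-6/7<r<0$ | $1-\sqrt{-r}$ | $1$ |
| $k_\perp<0$, $0<r<6/7$ | $1$ | $1-(1-7r/6)^{1/7}$ |

In-plane anisotropy is covered by the same rules. Put $p=2(k_\perp+k_\parallel)$ and $q=4k_\parallel>0$. For $p>0$ and $p\ne q$, the first-order reorientation occurs at $m^7=-7\kappa/(k_\perp-k_\parallel)$. Equation (17) then holds with $\ln(2k_\perp)$ replaced by $(p\ln p-q\ln q)/(p-q)$. For $p<0$, Eqs. (11) and (15) give the boundary between the canted and in-plane phases.

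Finally, for $\kappa>0$ and $B=0$ the magnetization survives until $xm$ is of order one. The fourth-order harmonics are then suppressed by a relative factor $m^7\sim x^{-7}$. By Eq. (7), the only remaining parameter is $\mathcal K_2/E\propto\kappa e^x/(SWx^4)$. Hence

$$x-4\ln x=\ln\frac{SW}{2\kappa}+\Phi.\tag{20}$$

This is the formula of Ref. [10] with $k_2$ replaced by $\kappa$. The constant $\Phi$ belongs to strong coupling and is not calculated here. It is independent of $S$ and of the fourth-order anisotropies.

### B. Effective anisotropies

Reference [2] defines the effective anisotropies through the dependence of $F+\mathbf B\cdot\mathbf M$ on the direction of $\mathbf M$. To leading order they are the coefficients in Eq. (5). These obey the $l(l+1)/2$ power law of Zener and of Callen and Callen [15]. As the scaling in Ref. [7] implies, this law holds in a film at every fixed $T/T_0<1$. The SBMF exponents 2 and 4 miss it, which explains the misplaced transitions.

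Equation (8) also gives the first correction. For $K_2$ alone and a transverse field,

$$F=\text{const}-\mathcal K_2s^2+\frac{\mathcal K_2}{xm}\,c^2(1-\ln c^2).$$

By Eq. (14), the polar angle $\Theta$ of $\mathbf M$ satisfies $\cos^2\Theta=c^2+3s^2\ln c^2/(xm)$. Adding $BM_x$ and eliminating $c$ yields

$$F+\mathbf B\cdot\mathbf M=\text{const}-\mathcal K_2\Big[\Big(1-\frac1{xm}\Big)\cos^2\Theta+\frac{\cos2\Theta}{xm}\ln\cos^2\Theta\Big],\tag{21}$$

outside the critical region near $\Theta=\pi/2$.

The correction is not a polynomial in $\cos\Theta$. A polynomial fit therefore produces higher anisotropies that are absent from the Hamiltonian, as was observed in Ref. [2]. They have relative size $1/(xm)$ and depend on the fitting range.

## IV. Conclusions and outlook

Equations (7) and (8) give a controlled free energy for the weakly anisotropic quantum film, for every spin. Together with Eqs. (9)–(12), they fix the first-order, Ising and BKT lines discussed above, with no adjustable constant. SU($N$) SBMF theory has the correct leading scale $T_0$, but it misplaces the transitions driven by a field or by competing anisotropies.

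Three problems remain. The first is the strong-coupling constant $\Phi$. The second is the constant term at the tricritical point and on the canted-to-perpendicular line for $K_4^\parallel\ne0$, which require other critical theories. The third is the dipolar interaction. Equation (16) can be tested directly by quantum or classical Monte Carlo simulation.

## Appendix

**Quantum input.** In the state polarized along $\mathbf n$, $2S^z$ is a sum of $N=2S$ independent signs with mean $n_z$. Up to constants, its second and fourth moments are

$$N(N-1)n_z^2,\qquad N(N-1)\big[(N-2)(N-3)n_z^4+(6N-8)n_z^2\big].$$

This gives Eqs. (2) and (3). Reference [2] quotes $3S+1$ in place of $3S-2$. The identity $(S^z)^4=(S^z)^2$ for $S=1$ confirms the latter.

Let $A$ be the single-site part of $H$. Let $|0\rangle$ and $|1\rangle$ have spin projections $S$ and $S-1$ along $\mathbf n$. Summing over the two transverse spin components gives

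$$\nabla^2u=-\sum_\alpha\langle0|[S^\alpha,[S^\alpha,A]]|0\rangle=2S\big(\langle1|A|1\rangle-\langle0|A|0\rangle\big).\tag{A1}$$

Thus, to first order in $K$, every magnon energy is raised by $\nabla^2u/2S$, for any $S$.

Terms that create magnon pairs matter only when $\epsilon_{\mathbf k}$ is of order $K$. At these wavelengths the spins rotate rigidly over many sites, with spin density $S$ and potential $u$. Near a minimum of $u$ with curvatures $\lambda_\alpha$, both regimes are described by

$$\omega_{\mathbf k}^2=(\epsilon_{\mathbf k}+\lambda_1/S)(\epsilon_{\mathbf k}+\lambda_2/S).$$

The zero-point energy is of second order in $K$ and is dropped.

**Reduction to a classical model.** At fixed $T/T_0$, the ratio $K/T$ is exponentially small in $x$. Modes with nonzero Matsubara frequency have no infrared singularity, so integrating them out gives a local functional of the static field [9]:

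$$\mathcal H=\int d^2r\,\Big[\frac\rho2(\nabla\mathbf n)^2+U(\mathbf n)\Big].\tag{A2}$$

Further terms carry more gradients or more powers of $K$, and are exponentially small at the scales of interest.

Magnon interactions vanish at long wavelength [16], and each thermal loop costs a factor $T/JS^2$. The coefficients in Eq. (A2) therefore have expansions in $1/x$. Matching at one loop fixes them with relative error $O(x^{-2})$.

We use modified minimal subtraction at wave number $\mu$, and write $X=4\pi\rho/T$ and $E=\rho\mu^2$. A mode of curvature $\lambda$ contributes the free energy

$$\frac T2\int_{\mathbf k}\ln(\rho k^2+\lambda)=\frac{\lambda}{2X}\Big(1-\ln\frac\lambda E\Big).\tag{A3}$$

**Matching.** In the quantum model, the one-loop free energy is $T\int_{\mathbf k}\ln(1-e^{-\omega_{\mathbf k}/T})$. Its derivative with respect to $\lambda_1$ has the integrand $T/[2(S\epsilon+\lambda_1)]$ for $\epsilon\ll T$, and $n_B(\epsilon)/2S$ for $\epsilon\gg K$. These ranges overlap, so the derivative equals

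$$\frac1{2S}\int_{\mathbf k}n_B(\epsilon_{\mathbf k}+\lambda_1/S)=\frac{T}{8\pi JS^2}\ln\frac{SW}{\lambda_1}.$$

Comparison with Eq. (A3) shows that $U=u$ at $E=SW$.

To match $\rho$, take the isotropic film in a field of strength $B$ that rotates in a plane, with small wave number $Q$ along the first lattice axis. In the rotating frame, the polarized state costs $JS^2Q^2/2$ per site. A magnon energy shifts by $-\frac12JSQ^2(2-\cos k_x)$. The coefficient of $Q^2/2$ in the free energy is therefore

$$JS^2-JS\int_{\mathbf k}(2-\cos k_x)\,n_B(\epsilon_{\mathbf k}+B)=\frac T{4\pi}\Big(x-\ln\frac WB\Big).\tag{A4}$$

In Eq. (A2), the same twist lowers one curvature from $SB$ to $SB-\rho Q^2$. By Eq. (A3), the coefficient is $(T/4\pi)[X-\ln(E/SB)]$. The initial conditions are thus

$$X=x,\qquad U=u\qquad\text{at }E=SW.\tag{A5}$$

For classical spins this reproduces the known ratio $\sqrt{32}\,e^{\pi/2}$ between the continuum and lattice scale parameters [17].

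**Flow.** In this scheme the known equations [6,7] are

$$\frac{dX}{d\ln\mu^2}=1+\frac2X+O(X^{-2}),\qquad \frac{dU}{d\ln\mu^2}=-\frac{\nabla^2U}{2X}+O(X^{-3}U).\tag{A6}$$

The second equation has no two-loop term. It is solved by $U=U_m$ with $d\ln m/d\ln\mu^2=1/X$. The first then reads $dX/d\ln m=X+2$, so that $X+2=m(x+2)$.

Integrating $d\ln\mu^2=X\,d\ln m$ from the matching scale $\mu_0$ gives

$$\ln\frac{\mu_0^2}{\mu^2}=(1-m)(x+2)+2\ln m+O(1/X).\tag{A7}$$

Since $E/SW=m(\mu/\mu_0)^2[1+O(1/X)]$, this is Eq. (7).

When $E$ is of the order of $U_m$, no large logarithm remains. Adding Eq. (A3) for both modes, with $X\simeq xm$, gives Eq. (8). Its dependence on $E$ cancels against Eq. (A6), because $\lambda_1+\lambda_2=\nabla^2U$.

**First-order transitions.** Choose $E$ so that the two minima of $U_m$ have equal depth. At the transition their one-loop terms in Eq. (8) must then be equal. This is Eq. (9).

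**Ising transitions.** In the coordinates of Eq. (10),

$$(\nabla\mathbf n)^2=(\nabla y)^2+\cos^2y\,(\nabla\theta)^2.$$

The massive field $y$ is integrated out with Eq. (A3). This replaces $a$ by $\tilde a=a-(\lambda'/X)\ln(\lambda/E)$.

In the uniaxial case at zero field we use latitude and azimuth instead. The azimuth couples only through its gradient, and its tadpole vanishes. Then $\tilde a=a$.

With $\phi=\theta\sqrt{\rho/T}$, the remaining action density is

$$\tfrac12(\nabla\phi)^2+\frac{\tilde a}{2\rho}\phi^2+\frac g4\phi^4,\qquad g=\frac{4\pi b}{X\rho}.$$

Critical fluctuations occur at $k^2\sim g$, where $\langle\theta^2\rangle=O(\ln X/X)$. Sixth-order terms and derivative couplings therefore shift $a$ only by $O(b\ln^2X/X^2)$.

The only divergence of the mass in this theory is the tadpole. Define the normal-ordered mass $\nu$ by

$$\nu^2=\frac{\tilde a}{\rho}+\frac{3g}{4\pi}\ln\frac{\mu^2}{\nu^2}.$$

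The transition lies at $g/\nu^2=f$ [14]. Substituting gives

$$a=\frac1X\Big[\lambda'\ln\frac\lambda E-3b\ln\frac{fXE}{4\pi b}+\frac{4\pi b}f\Big].\tag{A8}$$

Choosing $E$ so that $a=0$ yields Eq. (11).

As a check, Eqs. (5) and (15) give $da/d\ln m=-(3b+\lambda')$ at $a=0$. Both sides of Eq. (A8) thus depend on $E$ in the same way.

**BKT transitions.** A dilute Bose gas with mass $M_b$ and interaction $\frac12V|\psi|^4$ is critical at the chemical potential [12]

$$\mu_b=\frac{M_bVT}{\pi}\ln\frac{\xi}{M_bV}.$$

Its Bose tadpole equals the minimally subtracted one at $\mu^2=2M_bT$. The substitution $\psi=\sqrt{M_b\rho}\,(n_x+in_y)$ gives $a=-2M_b\rho\mu_b$ and $b=2VM_b^2\rho^2$. The critical condition becomes

$$a=-\frac{4b}X\ln\frac{\xi XE}{4\pi b}.\tag{A9}$$

The curvature of the sphere contributes only derivative couplings, which are negligible as above. Equation (5) gives $da/d\ln m=-4b$ at $a=0$, so this condition is also independent of $E$. Setting $a=0$ yields Eq. (12).

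**Several layers.** Consider a fixed number $L$ of simple cubic layers, with common $J$ and $S$ and with single-site potentials $u_i$. The standing waves $\psi_j(i)$ have energies $\epsilon_j=2JS[1-\cos(\pi j/L)]$, for $j=0,\dots,L-1$. Only $j=0$ is soft. The other branches place

$$\eta_i=\sum_{j\ge1}|\psi_j(i)|^2\int_{\mathbf k}n_B(\epsilon_{\mathbf k}+\epsilon_j)$$

magnons on each site of layer $i$. Applying Eqs. (A1) and (A4) to every branch replaces $SW$ by $LSW$ and gives

$$\begin{aligned}u&=\sum_i\Big(u_i+\frac{\eta_i}{2S}\nabla^2u_i\Big),\\ x&=\frac{4\pi JS}T\Big[LS-\sum_i\eta_i-\sum_j\int_{\mathbf k}(1-\cos k_x)\,n_B(\epsilon_{\mathbf k}+\epsilon_j)\Big].\end{aligned}\tag{A10}$$

With these initial values, Eqs. (7)–(12) apply unchanged, and $F$ is the free energy per unit area.
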